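\documentclass[a4paper,10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\iTo}{\int_0^T\!\!\int_\Omega}
\newcommand{\tn}{\tilde n}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\D}{\mathcal{D}}

\title{Global weak solutions to a Keller--Segel--Navier--Stokes system with porous medium diffusion for all $m>\frac43$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
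\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} This note concerns the system
\begin{equation}\tag{$\star$}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n^m-\nabla\cdot(n\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-c+n,\\
u_t+(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0,
\end{aligned}\right.
\end{equation}
in a smoothly bounded domain $\Omega\subset\R^3$, with no-flux conditions for $n$ and $c$ and the no-slip condition for $u$. Black proved that global very weak solutions exist if $m>\frac43$, and global weak solutions if $m>\frac53$. We obtain both theorems from one short argument, which in fact yields weak solutions for every $m>\frac43$.

The argument rests on a functional $\io F(n,c)$ whose mixed term cancels the leading contribution of the cross-diffusion. It bounds $n$ in a space-time Lebesgue space with exponent above $2$, without using any estimate for $u$. Weak convergence of the gradients then suffices to pass to the limit.
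\end{abstract}

\section{Introduction}

In the Keller--Segel model \cite{KS}, cells of density $n$ move up the gradient of a signal $c$ which they secrete themselves. Diffusion that strengthens at high densities opposes the resulting aggregation. For the system
\[
n_t=\nabla\cdot\big(m(n+1)^{m-1}\nabla n-n\nabla c\big),\qquad c_t=\Delta c-c+n
\]
in three dimensions, the dividing exponent is $m=\frac43$: solutions remain bounded above this value \cite{TW}, and unbounded solutions exist below it \cite{W10a}.

\medskip\noindent\textbf{Coupling to a fluid.}
If cells and signal are carried by a Navier--Stokes flow, the classical free energy is no longer monotone, and little regularity of the velocity is available to repair this. For diffusion of the form $\Delta n^m$, Zheng \cite{Z17} constructed global weak solutions when $m>2$. Black \cite{B18} lowered this to $m>\frac53$, and reached $m>\frac43$ in a class of very weak solutions, in which the equation for $n$ is replaced by a supersolution inequality and a mass constraint. His proof builds on the solution concept of Winkler \cite{W15} and on Wang's treatment \cite{Wa17} of linear diffusion with saturated sensitivity.

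In Wang's setting, very weak solutions were later upgraded to weak ones \cite{Z18a,B19}. For sensitivities bounded by a multiple of $(1+n)^{-\alpha}$, weak solutions are obtained in \cite{B19} if $m+2\alpha>\frac53$, which for $\alpha=0$ is again $m>\frac53$. The full range $m>\frac43$ is treated for the Stokes fluid in \cite{Z18b}, by means of maximal regularity. We know of no earlier construction of weak solutions for the Navier--Stokes fluid when $\frac43<m\le\frac53$.

\medskip\noindent\textbf{Main results.}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. We study
\begin{equation}\label{sys}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n^m-\nabla\cdot(n\nabla c),&&x\in\Omega,\ t>0,\\
&c_t+u\cdot\nabla c=\Delta c-c+n,&&x\in\Omega,\ t>0,\\
&u_t+(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\quad\nabla\cdot u=0,&&x\in\Omega,\ t>0,\\
&(\nabla n^m-n\nabla c)\cdot\nu=\nabla c\cdot\nu=0,\quad u=0,&&x\in\partial\Omega,\ t>0,\\
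&(n,c,u)(\cdot,0)=(n_0,c_0,u_0),&&x\in\Omega,
\end{aligned}\right.
\end{equation}
under the standing assumptions
\begin{equation}\label{data}
m>\tfrac43,\qquad\phi\in W^{1,\infty}(\Omega),\qquad 0\le n_0,c_0\in L^\infty(\Omega),\qquad u_0\in L^2_\sigma(\Omega).
\end{equation}
All data admitted in \cite{B18} satisfy these. We write $V:=W^{1,2}_{0,\sigma}(\Omega;\R^3)$ and
\[
q:=\max\{m,\,2m-2\}>\tfrac43 .
\]

\begin{theorem}\label{thm1}
Assume \eqref{data}. Then \eqref{sys} has a global weak solution in the sense of Definition~\ref{def:weak} such that
\[
n\in L^{q+\frac23}_{loc}(\bO\times[0,\infty)),\qquad n^{m-1},c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega)),\qquad u\in L^2_{loc}([0,\infty);V),
\]
and $\io n(\cdot,t)=\io n_0$ for a.e.\ $t>0$.
\end{theorem}

This contains \cite[Theorem 1.1]{B18}. Since $q+\frac23>2$, the main result \cite[Theorem 1.2]{B18} follows as well:

\begin{theorem}\label{thm2}
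The solution from Theorem~\ref{thm1} is a global very weak solution in the sense of Definition~\ref{def:very}, and $n\in L^{2m-\frac43}_{loc}(\bO\times[0,\infty))$.
\end{theorem}

\noindent\textbf{Plan of the paper.}
The basic estimate of \cite{B18} controls $\nabla n^{m-1}$ in $L^2$, and hence $n$ in $L^{2m-4/3}$. For $m\le\frac53$ this does not give strong convergence of the densities in $L^2$. For that reason \cite{B18} needs supersolutions, a lower energy inequality for the limit signal obtained from Steklov averages, and strong convergence of the signal gradients. A better estimate makes all three unnecessary.

With $p=\frac m{m-1}n^{m-1}$, the cell equation reads $n_t+u\cdot\nabla n=\nabla\cdot(nZ)$, where $Z=\nabla p-\nabla c$. Testing it by a function of $n$ produces $w|Z|^2+wZ\cdot\nabla c$ with some weight $w=w(n)$. A constant weight corresponds to the estimate of \cite{B18}. For $m<2$ we want $w\approx n^{2-m}$, the weight belonging to $\io n\ln n$, but then $wZ\cdot\nabla c$ is too large. We therefore use a functional which, for large $n$ and up to positive coefficients, behaves like
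\[
\io n\ln n-\io n^{2-m}\big(1+c+\ln(1+c)\big)+\io(1+c)^4 .
\]
The part of the middle term that is linear in $c$ cancels $wZ\cdot\nabla c$ to leading order. The logarithm and the quartic term supply the dissipation that absorbs the remainder. No derivative appears in the functional, so the fluid drops out.

The use of $Z$ is suggested by the classical free energy \cite{NSY}, and functionals that mix $n$ with a function of $c$ are familiar from, e.g., \cite{W10b}; we have not seen the present combination before. Our approximation uses a retarded mollification in the spirit of \cite{CKN}, so that the three equations can be solved one after another. Compactness of the densities comes from a standard monotonicity argument (cf.\ \cite{AL,Mou}). Apart from elementary inequalities and the comparison principle, the proof relies only on three classical results, stated below as (S), (P) and (A).

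Section~\ref{sec2} recalls the solution concepts, and Section~\ref{sec3} constructs approximate solutions. Section~\ref{sec4} contains the estimate just described. We extract a limit in Section~\ref{sec5} and prove the theorems in Section~\ref{sec6}.

\section{Weak and very weak solutions}\label{sec2}

The following notions are those of \cite[Section 2]{B18}, except that we ask for square integrability of $\nabla c$ in time in both. Here $L^r_{loc}$ refers to $\bO\times[0,\infty)$ unless indicated otherwise, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$.

We call $(n,c,u)$ \emph{admissible} if $n,c\ge0$, $\nabla\cdot u=0$,
\begin{gather*}
n,\ cu,\ u\otimes u\in L^1_{loc},\qquad n^{m-1}\in L^1_{loc}([0,\infty);W^{1,1}(\Omega)),\\
c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega)),\qquad u\in L^1_{loc}([0,\infty);W^{1,1}_0(\Omega;\R^3)),
\end{gather*}
and
\begin{align}
-\iio c\varphi_t-\io c_0\varphi(\cdot,0)&=\iio(cu-\nabla c)\cdot\nabla\varphi+\iio(n-c)\varphi,\label{wc}\\
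-\iio u\cdot\psi_t-\io u_0\cdot\psi(\cdot,0)&=\iio(u\otimes u-\nabla u):\nabla\psi+\iio n\nabla\phi\cdot\psi.\label{wu}
\end{align}
In \eqref{wc}, $\varphi$ is any bounded function with compact support in $\bO\times[0,\infty)$ and with $\nabla\varphi$ and $\varphi_t$ in $L^2(\Omega\times(0,\infty))$. In \eqref{wu}, $\psi$ is any solenoidal field in $C_0^\infty(\Omega\times[0,\infty);\R^3)$.

\begin{definition}\label{def:weak}
An admissible triple is a global weak solution of \eqref{sys} if $n\nabla n^{m-1}$, $n\nabla c$ and $nu$ lie in $L^1_{loc}$, and if
\begin{equation}\label{wn}
-\iio n\varphi_t-\io n_0\varphi(\cdot,0)=\iio n\Big(u+\nabla c-\frac m{m-1}\nabla n^{m-1}\Big)\cdot\nabla\varphi
\end{equation}
for all $\varphi\in C_0^\infty(\bO\times[0,\infty))$ with $\partial_\nu\varphi=0$ on $\partial\Omega$.
\end{definition}

\begin{definition}\label{def:very}
An admissible triple is a global very weak solution of \eqref{sys} if $\io n(\cdot,t)\le\io n_0$ for a.e.\ $t>0$, and if there is a nonnegative $\Phi\in C^2([0,\infty))$, with $\Phi'>0$ on $(0,\infty)$, such that
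\[
\Phi(n),\ \Phi''(n)n^{m-1}|\nabla n|^2,\ \Phi'(n)n^{m-1}\nabla n,\ \Phi(n)u\in L^1_{loc},\qquad\Phi'(n)n,\ \Phi''(n)n\nabla n\in L^2_{loc}
\]
and
\begin{multline}\label{vw}
-\iio\Phi(n)\varphi_t-\io\Phi(n_0)\varphi(\cdot,0)\\
\ge\iio\big(n\nabla c-mn^{m-1}\nabla n\big)\cdot\big(\Phi''(n)\varphi\nabla n+\Phi'(n)\nabla\varphi\big)+\iio\Phi(n)u\cdot\nabla\varphi
\end{multline}
for all nonnegative $\varphi$ as in Definition~\ref{def:weak}. Here $n^{m-1}\nabla n$ stands for $\frac1{m-1}n\nabla n^{m-1}$.
\end{definition}

\section{A family of delayed problems}\label{sec3}

We use two classical facts.

\begin{itemize}
\item[(S)] \cite[Ch.~I, \S2]{Te} The eigenfunctions $e_1,e_2,\dots$ of the Stokes operator are smooth on $\bO$. They form an orthonormal basis of $L^2_\sigma(\Omega)$ and an orthogonal basis of $V$, normed by $\|\nabla\cdot\|_2$. Thus the $L^2$-projection $\Pi_j$ onto $V_j:=\operatorname{span}\{e_1,\dots,e_j\}$ is also the orthogonal projection in $V$.

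\item[(P)] \cite[Theorems V.7.4 and IV.5.3]{LSU} Let $a\in C^\infty(\R)$ be positive with $a'$ compactly supported. Let $b,d,f$ be smooth on $\bO\times[0,T]$, and let $z_0\in C^\infty(\bO)$. If the compatibility conditions of all orders hold, then
\[
z_t=\nabla\cdot(a(z)\nabla z)+b\cdot\nabla z+dz+f,\qquad\partial_\nu z|_{\partial\Omega}=0,\qquad z(\cdot,0)=z_0
\]
has exactly one solution $z\in C^\infty(\bO\times[0,T])$.
\end{itemize}

The compatibility conditions hold if $z_0$ and all $\partial_t^kd(\cdot,0)$, $\partial_t^kf(\cdot,0)$ are constant in a fixed neighbourhood of $\partial\Omega$. Indeed, by induction on $k$, the values $\partial_t^kz(\cdot,0)$ computed from the equation are then constant there too.

For $j\in\N$ choose nonnegative $n_{0j}-\frac1j,\ c_{0j}\in C_0^\infty(\Omega)$, bounded in $L^\infty(\Omega)$ uniformly in $j$, such that $n_{0j}\to n_0$ and $c_{0j}\to c_0$ in $L^2(\Omega)$. Choose also $0\le\theta_j\in C_0^\infty((\frac1j,\frac2j))$ with integral $1$. We put $n_j(\cdot,t):=n_{0j}$ for $t\le0$ and
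\[
\tn_j(\cdot,t):=\int\theta_j(\tau)\,n_j(\cdot,t-\tau)\,d\tau .
\]
The approximate problem is to find $n_j$, $c_j$ and $u_j(\cdot,t)\in V_j$ with
\begin{equation}\label{app}
\left\{\begin{aligned}
&n_{jt}+u_j\cdot\nabla n_j=\Delta n_j^m-\nabla\cdot(n_j\nabla c_j),\\
&c_{jt}+u_j\cdot\nabla c_j=\Delta c_j-c_j+\tn_j,\\
&\io u_{jt}\cdot\psi=\io(u_j\otimes u_j-\nabla u_j):\nabla\psi+\io\tn_j\nabla\phi\cdot\psi\quad\text{for all }\psi\in V_j,\\
&\partial_\nu n_j=\partial_\nu c_j=0\ \text{ on }\partial\Omega,\qquad(n_j,c_j,u_j)(\cdot,0)=(n_{0j},c_{0j},\Pi_ju_0).
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{lem:app}
Problem \eqref{app} has a solution which is smooth on $\bO\times[0,\infty)$ and satisfies $n_j>0$, $c_j\ge0$ and
\begin{equation}\label{mass}
\io n_j(\cdot,t)=\io\tn_j(\cdot,t)=\io n_{0j}\qquad\text{for all }t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a solution is known up to time $\frac kj$, where $k\ge0$, and let $T:=\frac{k+1}j$. Then $\tn_j$ is already determined on $\bO\times[0,T]$. It is smooth and positive there, and it equals $n_{0j}$ for $t\le\frac1j$. We solve the three equations on $[0,T]$ in reverse order.

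The equation for $u_j$ is a smooth system of ordinary differential equations. Its solution exists on $[0,T]$ because the choice $\psi=u_j$ gives
\begin{equation}\label{energy}
\frac12\frac d{dt}\|u_j\|_2^2+\|\nabla u_j\|_2^2=\io\tn_j\nabla\phi\cdot u_j\le\|\nabla\phi\|_\infty\|\tn_j\|_2\|u_j\|_2 .
\end{equation}
Next, (P) provides $c_j$, and $c_j\ge0$ by comparison. All $\partial_t^i\Delta c_j(\cdot,0)$ vanish in a fixed neighbourhood of $\partial\Omega$. Finally let $L:=\max_{\bO\times[0,T]}|\Delta c_j|$, and apply (P) with $b=-u_j-\nabla c_j$, $d=-\Delta c_j$, $f=0$ and a function $a$ such that
\[
a(z)=mz^{m-1}\qquad\text{for }e^{-LT}\min n_{0j}\le z\le e^{LT}\max n_{0j}.
\]
Comparison with $e^{-Lt}\min n_{0j}$ and $e^{Lt}\max n_{0j}$ keeps the solution $n_j$ in this interval, so it solves the first equation in \eqref{app}.

Each step has a unique solution, so the new triple extends the old one. Induction on $k$ gives a global solution, and \eqref{mass} follows by integrating the first equation.
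\end{proof}

From now on, $C$ denotes constants that depend only on $\Omega$, $m$, $\phi$ and the initial data, and $C(T)$ may also depend on $T$. Neither depends on $j$. By Jensen's inequality, for fixed $r,\ell\in[1,\infty)$ we have
\begin{equation}\label{jensen}
\int_0^t\|\tn_j\|_r^\ell\le\int_{-2}^t\|n_j\|_r^\ell\le C+\int_0^t\|n_j\|_r^\ell\qquad\text{for all }t>0.
\end{equation}

\section{Estimates independent of \texorpdfstring{$j$}{j}}\label{sec4}

\subsection{A coupled functional for density and signal}

In this subsection we drop the index $j$. For $n>0$ let
\[
p(n):=\frac m{m-1}n^{m-1},\qquad
\rho(n):=\begin{cases}\dfrac1{1+p(n)}&\text{if }m<2,\\[2mm]0&\text{if }m\ge2,\end{cases}\qquad
w(n):=1+n\rho(n),\qquad\beta(n):=\int_0^n\rho .
\]
In both cases $\rho'=-\rho^2p'$. Since $m>\frac43$, we have $1+p\ge\max\{1,n^{1/3}\}$, so that $\rho\le1$ and $n\rho^3\le1$. As $\rho$ is nonincreasing, it follows that
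\begin{equation}\label{el1}
\rho w\le\sqrt{2w}\qquad\text{and}\qquad n\rho\le\beta\le\tfrac32n^{2/3}.
\end{equation}
Also $1+p\le5n^{m-1}$ for $n\ge1$, and therefore
\begin{equation}\label{el2}
n^{2-m}\le5w\qquad\text{for all }n>0,\text{ if }m<2.
\end{equation}

Define $\Psi$ by $\Psi''=p'w/n$ and $\Psi(1)=\Psi'(1)=0$. Then $\Psi\ge0$, and $\Psi$ is bounded near $0$ because $n\Psi''=p'w$ is integrable there. With
\[
s:=1+c,\qquad g(c):=s+\ln s,
\]
our functional is the integral of
\[
F(n,c):=\Psi(n)-\beta(n)g(c)+100s^4 .
\]
We have $g\le2s$ and $g'=1+\frac1s\le2$. Moreover $2\beta s\le3n^{2/3}s\le2n+s^3$, whence
\begin{equation}\label{low}
F(n,c)\ge s^4-2n .
\end{equation}
The associated dissipation is
\[
\D:=\io\big(w|Z|^2+s^2|\nabla c|^2+s^4\big),\qquad\text{where }Z:=\nabla p(n)-\nabla c .
\]

\begin{lemma}\label{lem:key}
For all $t>0$,
\[
\frac d{dt}\io F(n,c)+\frac14\D\le400\io s^3\tn+C .
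\]
\end{lemma}

\begin{proof}
The first equation in \eqref{app} is $n_t+u\cdot\nabla n=\nabla\cdot(nZ)$. Since $\io u\cdot\nabla F(n,c)=0$, integration by parts gives
\begin{equation}\label{id}
\frac d{dt}\io F+\io R=\io F_c\,(\tn-c),\qquad R:=Z\cdot n\nabla F_n+\nabla c\cdot\nabla F_c,
\end{equation}
where $F_n=\Psi'-\rho g$ and $F_c=-\beta g'+400s^3$. Using $\nabla p=Z+\nabla c$ and $\nabla n=\frac1mn^{2-m}\nabla p$, we compute
\begin{align*}
n\nabla F_n&=(w+n\rho^2g)\nabla p-n\rho\Big(1+\frac1s\Big)\nabla c
=(w+n\rho^2g)Z+\Big(1+n\rho^2g-\frac{n\rho}s\Big)\nabla c,\\
\nabla F_c&=-\frac{g'}m\rho\,n^{2-m}(Z+\nabla c)+\Big(\frac\beta{s^2}+1200s^2\Big)\nabla c .
\end{align*}
The cancellation takes place in the first line, where $w-n\rho=1$. By \eqref{el1} and \eqref{el2},
\[
1+n\rho^2g\le1+2s\rho w\le4s\sqrt w,\qquad
\frac{g'}m\rho\,n^{2-m}\le10\rho w\le15\sqrt w,\qquad
\frac\beta{s^2}\ge\frac w{s^2}-1 ,
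\]
the middle estimate being trivial when $\rho=0$. In terms of
\[
\xi:=\sqrt w\,|Z|,\qquad\eta:=\frac{\sqrt w}s|\nabla c|,\qquad\zeta:=s|\nabla c|,
\]
and since $n\rho\le w$ and $s\ge1$, these bounds yield
\[
R\ge\xi^2-\xi\eta+\eta^2-19\xi\zeta-15\eta\zeta+1199\zeta^2\ge\tfrac14\xi^2+\zeta^2 .
\]
In the last step we used $\xi\eta\le\frac12(\xi^2+\eta^2)$, $19\xi\zeta\le\frac14\xi^2+361\zeta^2$ and $15\eta\zeta\le\frac14\eta^2+225\zeta^2$.

On the right of \eqref{id} we discard $-\beta g'\tn\le0$ and use $\beta g'c\le2\beta s\le2n+s^3$. This gives
\[
F_c\,(\tn-c)\le400s^3\tn+2n+401s^3-400s^4\le400s^3\tn+2n-s^4+C,
\]
and the claim follows from \eqref{mass}.
\end{proof}

The weight $w$ appears in $\D$ only together with $Z$. To use it, we apply the Sobolev inequality to a power of $(p-c)_+$.

\begin{lemma}\label{lem:sob}
For all $t>0$,
\[
\|\nabla p(n)\|_2^2+\|s\|_{12}^4+\|n\|_{3q}^q\le C\D .
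\]
\end{lemma}

\begin{proof}
The first term is controlled because $\nabla p=Z+\nabla c$ and $w,s\ge1$. The second equals $\|s^2\|_6^2$ and is controlled by the embedding $W^{1,2}(\Omega)\hookrightarrow L^6(\Omega)$.

For the third, let $\gamma:=\frac q{2(m-1)}\in[1,2)$ and $v:=(p(n)-c)_+^\gamma$. If $m\ge2$, then $\gamma=1$. If $m<2$, then $p^{2\gamma-2}$ is a constant multiple of $n^{2-m}$, and \eqref{el2} applies. In either case
\[
|\nabla v|^2\le\gamma^2p^{2\gamma-2}|Z|^2\le Cw|Z|^2 .
\]
By \eqref{mass} and Chebyshev's inequality, $v\le p(n)^\gamma\le C$ on a set of measure at least $\frac12|\Omega|$. The Poincar\'e--Sobolev inequality therefore gives $\|v\|_6^2\le C(\|\nabla v\|_2^2+1)\le C\D$, because $\D\ge|\Omega|$. Since $n^{q/2}\le p^\gamma\le2(v+s^2)$, we conclude that $\|n\|_{3q}^q=\|n^{q/2}\|_6^2\le C\D$.
\end{proof}

\begin{lemma}\label{lem:bounds}
For each $T>0$,
\[
\sup_{0<t<T}\|c\|_4+\int_0^T\Big(\|c\|_{W^{1,2}(\Omega)}^2+\|p(n)\|_{W^{1,2}(\Omega)}^2\Big)+\iTo n^{q+\frac23}\le C(T).
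\]
\end{lemma}

\begin{proof}
H\"older's inequality, \eqref{mass}, $3q>4$ and Lemma~\ref{lem:sob} show that
\[
\io s^3\tn\le\|s\|_{12}^3\|\tn\|_{4/3}\le\|s\|_{12}^3\|\tn\|_1^{2/3}\|\tn\|_4^{1/3}\le C\D^{3/4}\|\tn\|_{3q}^{1/3}.
\]
Let $I(t):=\int_0^t\D$. By \eqref{jensen} and Lemma~\ref{lem:sob}, $\int_0^t\|\tn\|_{3q}^q\le C(1+I(t))$. Now $q>\frac43$ means precisely that
\[
\lambda:=\frac34+\frac1{3q}<1 .
\]
We integrate the inequality of Lemma~\ref{lem:key} and apply H\"older's inequality in time. Together with \eqref{low}, \eqref{mass} and $\io F(n_{0j},c_{0j})\le C$, this gives
\[
\io s^4(\cdot,t)+\frac14I(t)\le C(T)\big(1+I(t)\big)^\lambda\qquad\text{for }t\le T.
\]
Hence the left side is at most $C(T)$. The remaining bounds follow from Lemma~\ref{lem:sob}, from
\[
\io n^{q+\frac23}\le\|n\|_{3q}^q\|n\|_1^{2/3},
\]
and from $p(n)^2\le C(1+n^{q+2/3})$.
\end{proof}

\subsection{The fluid velocity and the time derivatives}

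\begin{lemma}\label{lem:time}
For each $T>0$,
\[
\int_0^T\Big(\|\nabla u_j\|_2^2+\|c_ju_j\|_2^2+\|u_{jt}\|_{V^*}+\|n_{jt}\|_{(W^{3,2}(\Omega))^*}\Big)\le C(T).
\]
\end{lemma}

\begin{proof}
Since $q+\frac23>2$, Lemma~\ref{lem:bounds} and \eqref{jensen} bound $n_j$ and $\tn_j$ in $L^2(\Omega\times(0,T))$. The first term is thus bounded by \eqref{energy} and the Poincar\'e and Young inequalities. The second is bounded because $\|c_ju_j\|_2\le\|c_j\|_4\|u_j\|_4$ and $V\hookrightarrow L^4$. Testing \eqref{app} with $\Pi_j\psi$ for $\psi\in V$, and with $\varphi\in W^{3,2}(\Omega)\hookrightarrow W^{1,\infty}(\Omega)$, we find
\begin{align*}
\|u_{jt}\|_{V^*}&\le C\big(\|u_j\|_4^2+\|\nabla u_j\|_2+\|\tn_j\|_2\big),\\
\|n_{jt}\|_{(W^{3,2}(\Omega))^*}&\le C\|n_j\|_2\,\|u_j+\nabla c_j-\nabla p(n_j)\|_2 .
\end{align*}
Both right sides are bounded in $L^1(0,T)$.
\end{proof}

\section{Construction of a limit}\label{sec5}

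We use the Aubin--Lions lemma in the following form.

\begin{itemize}
\item[(A)] \cite[Corollary 4]{Si} Let $X\hookrightarrow B\hookrightarrow Y$ be Banach spaces, the first embedding being compact. A sequence bounded in $L^2(0,T;X)$ whose time derivatives are bounded in $L^1(0,T;Y)$ is relatively compact in $L^2(0,T;B)$.
\end{itemize}

\begin{lemma}\label{lem:conv}
There are $n\ge0$, $c\ge0$ and $u$, with the regularity stated in Theorem~\ref{thm1}, such that along a subsequence and for every $T>0$,
\begin{alignat}{2}
&n_j\to n,\quad\tn_j\to n,\quad u_j\to u&\qquad&\text{in }L^2(\Omega\times(0,T)),\label{c1}\\
&p(n_j)\wto p(n),\quad c_j\wto c,\quad u_j\wto u&&\text{in }L^2(0,T;W^{1,2}(\Omega)),\label{c2}\\
&c_ju_j\wto cu&&\text{in }L^2(\Omega\times(0,T)).\label{c3}
\end{alignat}
\end{lemma}

\begin{proof}
By a diagonal argument it suffices to treat a fixed $T$. The assertions on $c_j$ and $u_j$ in \eqref{c1} and \eqref{c2} follow from Lemmas~\ref{lem:bounds} and~\ref{lem:time}, and from (A) for $V\hookrightarrow L^2_\sigma(\Omega)\hookrightarrow V^*$. They imply $c_ju_j\wto cu$ in $L^1$, and the bound in Lemma~\ref{lem:time} improves this to \eqref{c3}.

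Write $H:=W^{1,2}(\Omega)$. By (A) for $L^2(\Omega)\hookrightarrow H^*\hookrightarrow(W^{3,2}(\Omega))^*$, we may assume that $(n_j)$ is a Cauchy sequence in $L^2(0,T;H^*)$. For $x,y>0$, the Cauchy--Schwarz inequality gives
\[
\frac4m\big(x^{m/2}-y^{m/2}\big)^2=\Big(\int_y^x\sqrt{p'}\Big)^2\le(x-y)\big(p(x)-p(y)\big).
\]
Consequently, by Lemma~\ref{lem:bounds},
\[
\frac4m\iTo\big(n_j^{m/2}-n_k^{m/2}\big)^2\le\|n_j-n_k\|_{L^2(0,T;H^*)}\,\|p(n_j)-p(n_k)\|_{L^2(0,T;H)}\to0\qquad\text{as }j,k\to\infty .
\]
A subsequence of $(n_j)$ thus converges a.e.\ to some $n\ge0$. This identifies the weak limit of $p(n_j)$ in $L^2(0,T;H)$ as $p(n)$. The bound in $L^{q+2/3}$ passes to $n$ by Fatou's lemma, and as $q+\frac23>2$ it gives $n_j\to n$ in $L^2(\Omega\times(0,T))$ by Vitali's theorem.

Finally, extend $n$ by $n_0$ for $t<0$. Then $n_j\to n$ in $L^2(\Omega\times(-2,T))$. Since $(\theta_j)$ is an approximate identity, $\tn_j=\theta_j*(n_j-n)+\theta_j*n\to n$ in $L^2(\Omega\times(0,T))$.
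\end{proof}

\section{The limit solves the system}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $(n,c,u)$ be as in Lemma~\ref{lem:conv}. Each product that has to be integrable in Definition~\ref{def:weak} has two factors in $L^2_{loc}$. The mass identity follows from \eqref{mass} and \eqref{c1}.

For $\varphi\in C_0^\infty(\bO\times[0,\infty))$, the first equation in \eqref{app} gives
\[
-\iio n_j\varphi_t-\io n_{0j}\varphi(\cdot,0)=\iio n_j\big(u_j+\nabla c_j-\nabla p(n_j)\big)\cdot\nabla\varphi .
\]
Here $n_j$ converges strongly and the bracket converges weakly in $L^2_{loc}$, so \eqref{wn} holds.

The second equation in \eqref{app} gives \eqref{wc} for $c_j$, $u_j$, $\tn_j$ and $c_{0j}$. In this identity $\varphi$, $\varphi_t$ and $\nabla\varphi$ are square integrable, so \eqref{c1}--\eqref{c3} allow us to pass to the limit.

For $\psi$ as in \eqref{wu}, we test the third equation with the smooth field $\Pi_k\psi$, where $k\le j$. As $j\to\infty$ we have $u_j\otimes u_j\to u\otimes u$ in $L^1_{loc}$, and we obtain \eqref{wu} with $\Pi_k\psi$ in place of $\psi$. For every $T>0$ we have $\Pi_k\psi\to\psi$ in $C^1([0,T];V)$ as $k\to\infty$, while $u\otimes u\in L^1(0,T;L^2(\Omega))$. This proves \eqref{wu}.
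\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $\Phi(z):=z$. The integrability conditions of Definition~\ref{def:very} then reduce to $n\nabla n^{m-1},\,nu\in L^1_{loc}$ and $n\in L^2_{loc}$. These hold by Theorem~\ref{thm1}, as does the mass condition. By \eqref{wn}, the inequality \eqref{vw} holds with equality. Finally, $q+\frac23\ge2m-\frac43$.
\end{proof}

\end{document}
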